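\documentclass[oneside,a4paper,12pt,notitlepage]{article}
\usepackage[left=0.8in, right=0.8in, top=1.5in, bottom=1.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On the $L^1$ comparison for the gradient rearrangement:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

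\begin{abstract}
We give a short proof of the theorem of Amato, Gentile, Nitsch and Trombetti which compares the $L^1$ norm of a $\BV$ function with that of its gradient rearrangement. The result follows by mollification from one estimate for smooth functions, in which the singular part of the gradient enters as an $L^1$ remainder.

The same argument gives the anisotropic version of the theorem and a comparison of Lorentz norms.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^n$ is a non-empty bounded open set, $\Omega^\sharp=B_R$ is the ball with center $0$ and volume $\abs{\Omega}$, and
\[
\BV_0(\Omega):=\{u\in\BV(\R^n):\ u=0\text{ a.e. outside }\Omega\}.
\]
Our purpose is to prove by elementary means the $L^1$ comparison of \cite{AGNT} for functions in this class.

The model for such results is a theorem of Giarrusso and Nunziante \cite[Theorem 2.2]{GN} on Hamilton--Jacobi equations. It implies that, if $u\in W^{1,1}_0(\Omega)$ and $z$ is the radially decreasing solution of
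\[
\begin{cases}
\abs{\nabla z}=\abs{\nabla u}_\sharp & \text{a.e. in }\Omega^\sharp,\\
z=0 & \text{on }\partial\Omega^\sharp,
\end{cases}
\]
then $\norm{u}_{L^1(\Omega)}\le\norm{z}_{L^1(\Omega^\sharp)}$. Here $f_\sharp$ is the radially increasing rearrangement of $f$ (the notation is fixed in Section \ref{sec:prel}).

Earlier estimates of the integral of a function through the distribution of its gradient are due to Aronsson \cite{Ar} and to Aronsson and Talenti \cite{ArT}. The $L^q$ norms are studied in \cite{ALT}, the Lorentz norms in \cite{Ta}, functions with non-zero trace in \cite{AG}, and stability in \cite{AB}.

For $u\in\BV_0(\Omega)$, Amato, Gentile, Nitsch and Trombetti \cite{AGNT} rearrange the absolutely continuous part of $Du$ and move the singular part to the boundary. Namely, they consider the radially decreasing function $u^\star$ determined by
\begin{equation}\label{eq:ustar}
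\begin{cases}
\abs{\nabla u^\star}=\abs{\nabla^a u}_\sharp & \text{a.e. in }\Omega^\sharp,\\[1ex]
u^\star=\dfrac{\abs{D^s u}(\R^n)}{\Per(\Omega^\sharp)} & \text{on }\partial\Omega^\sharp,
\end{cases}
\end{equation}
and they obtain the following result.

\begin{theorem}[{\cite[Theorem 1.2]{AGNT}}]\label{thm:main}
For every non-negative $u\in\BV_0(\Omega)$,
\[
\norm{u}_{L^1(\Omega)}\le\norm{u^\star}_{L^1(\Omega^\sharp)}.
\]
\end{theorem}

In \cite{AGNT} the set $\Omega$ is also assumed to have finite perimeter; we will not need this.

The original proof starts from the total variation of the truncations $(u-u^*(s))_+$. This is computed by the Fleming--Rishel formula in $\BV$, split into two parts, and differentiated in $s$ as a measure. The $\BV$ chain rule of \cite{ADM}, with a separate discussion of the jumps of $u^*$, then leads to a pointwise bound on $u^*$. After integration, one is left with a pseudo-rearrangement of $\abs{\nabla^a u}$, which is handled by the weak approximation lemma of Alvino and Trombetti \cite{AlT}. The only other proof we know, written by Paoli and Yang \cite{PY} for the anisotropic case, takes the same steps.

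None of these steps is needed here, nor is the theorem of \cite{GN}. We keep only the Hardy--Littlewood inequality, the isoperimetric inequality for smooth sets and the coarea formula for smooth functions. They show that, for smooth $v\ge0$ and for $g,h\ge0$ with $g=0$ outside $\Omega$,
\[
\abs{\nabla v}\le g+h\qquad\Longrightarrow\qquad
n\int_\Omega v\,dx\le\int_{\Omega^\sharp}\abs{x}\,g_\sharp\,dx+R\int_{\R^n}h\,dx .
\]
If $v$ is a mollification of $u$, we can take $g=\abs{\nabla^a u}$ and a remainder $h$ whose integral tends to $\abs{D^s u}(\R^n)$. The right-hand side then tends to $n\norm{u^\star}_{L^1(\Omega^\sharp)}$.

The ingredients have clear precedents. Combining the three classical tools through a weight that is constant on level sets is a known device for Sobolev functions; see for instance \cite[Section 4]{AB}. The approximation of a boundary jump by a steep gradient is used in \cite{AG}, on Lipschitz domains, to reduce to \cite{GN}. Mollifying the two parts of a measure separately is standard for functionals with linear growth \cite{GS}. What we add is the form of the estimate above: $v$ need not vanish outside $\Omega$, and only $g$ is rearranged. Thus neither the domain nor the rearranged function changes along the approximation.

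The argument also gives, with small changes,
\begin{itemize}
\item the anisotropic comparison of \cite{PY}, for an arbitrary norm;
\item the comparison of $L^{q,1}$ norms of \cite{Ta}, for $\BV$ functions.
\end{itemize}

Section \ref{sec:prel} fixes the notation and states the classical facts we use. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:versions} the two variants.

\section{Notations and preliminaries}\label{sec:prel}

We write $\abs{E}$ for the Lebesgue measure of $E$ and $\omega_n$ for that of the unit ball, so that $\abs{\Omega}=\omega_nR^n$ and $\Per(\Omega^\sharp)=n\omega_nR^{n-1}$.

\subsection{Functions of bounded variation}

General references for this part are \cite{AFP,EG}.

\begin{definition}
A function $u\in L^1(\R^n)$ belongs to $\BV(\R^n)$ if its distributional gradient $Du$ is a finite vector measure. We write the Lebesgue decomposition of $Du$ as
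\[
Du=\nabla^a u\,\mathcal L^n+D^s u,\qquad \nabla^a u\in L^1(\R^n;\R^n),\quad D^s u\perp\mathcal L^n .
\]
\end{definition}

If $u\in\BV_0(\Omega)$, then
\begin{equation}\label{eq:local}
\nabla^a u=0\qquad\text{a.e. outside }\Omega .
\end{equation}
This is obvious when $\abs{\partial\Omega}=0$ and standard in general \cite[Proposition 3.73 and Theorem 3.83]{AFP}; a direct proof for $u\ge0$ is in Remark \ref{rem:local}.

The next two results are needed only in the smooth case, where $\Per(E)=\mathcal H^{n-1}(\partial E)$.

\begin{theorem}[Isoperimetric inequality]
If $E\subset\R^n$ is a bounded smooth open set and $\abs{E}\ge\omega_nr^n$ for some $r>0$, then
\begin{equation}\label{eq:iso}
\Per(E)\ge n\omega_nr^{n-1}.
\end{equation}
\end{theorem}

\begin{theorem}[Coarea formula]
Let $v\in C_c^\infty(\R^n)$ be non-negative. For a.e. $t>0$ the bounded open set $\{v>t\}$ is smooth (by Sard's theorem), and for every Borel function $\varphi\ge0$
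\begin{equation}\label{eq:coarea}
\int_{\R^n}\varphi(v)\abs{\nabla v}\,dx=\int_0^{+\infty}\varphi(t)\,\Per(\{v>t\})\,dt .
\end{equation}
\end{theorem}

\subsection{Rearrangements of functions}

For this part see \cite{Ke}.

\begin{definition}
Let $f\ge0$ be measurable on $\Omega$. For $s\in(0,\abs{\Omega})$ and $x\in\Omega^\sharp$ we set
\begin{align*}
f^*(s)&=\inf\bigl\{t>0:\ \abs{\Omega\cap\{f>t\}}\le s\bigr\}, & f_*(s)&=f^*(\abs{\Omega}-s),\\
f^\sharp(x)&=f^*(\omega_n\abs{x}^n), & f_\sharp(x)&=f_*(\omega_n\abs{x}^n).
\end{align*}
If $f$ is defined on all of $\R^n$, these symbols refer to its restriction to $\Omega$.
\end{definition}

Up to null sets, $f^\sharp$ is the only radially decreasing function on $\Omega^\sharp$ that is equimeasurable with $f|_\Omega$, and $f_\sharp$ is the only radially increasing one. Monotonicity is always meant in the weak sense. For $f,g\ge0$ the \textbf{Hardy--Littlewood inequality} reads
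\begin{equation}\label{eq:HL}
\int_\Omega fg\,dx\le\int_0^{\abs{\Omega}}f^*g^*\,ds=\int_{\Omega^\sharp}f_\sharp\,g_\sharp\,dx .
\end{equation}
In this notation, the function in \eqref{eq:ustar} is
\begin{equation}\label{eq:explicit}
u^\star(x)=\int_{\abs{x}}^R\abs{\nabla^a u}_*(\omega_nr^n)\,dr+\frac{\abs{D^s u}(\R^n)}{n\omega_nR^{n-1}},\qquad x\in\Omega^\sharp .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the estimate for smooth functions.

\begin{prop}\label{prop:smooth}
Let $v\in C_c^\infty(\R^n)$ and $g,h\in L^1(\R^n)$ be non-negative. Suppose that $g=0$ a.e. outside $\Omega$ and that $\abs{\nabla v}\le g+h$ a.e. in $\R^n$. Then
\[
n\int_\Omega v\,dx\le\int_{\Omega^\sharp}\abs{x}\,g_\sharp\,dx+R\int_{\R^n}h\,dx .
\]
\end{prop}

\begin{proof}
For $t\ge0$ let $\rho(t)\in[0,R]$ be the radius of the ball $\{v^\sharp>t\}$, that is, $\omega_n\rho(t)^n=\abs{\Omega\cap\{v>t\}}$. By \eqref{eq:iso}, $n\omega_n\rho(t)^n\le\rho(t)\Per(\{v>t\})$ for a.e. $t>0$. We integrate in $t$ and use \eqref{eq:coarea}:
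\begin{equation}\label{eq:chain}
n\int_\Omega v\,dx=\int_0^{+\infty}n\omega_n\rho(t)^n\,dt
\le\int_{\R^n}\rho(v)\abs{\nabla v}\,dx
\le\int_\Omega\rho(v)\,g\,dx+R\int_{\R^n}h\,dx .
\end{equation}
Since $\rho$ is decreasing, $\rho(v^\sharp)$ is radially increasing. It is equimeasurable with $\rho(v)|_\Omega$, so it equals $(\rho(v))_\sharp$ a.e. Moreover $\rho(v^\sharp(x))\le\abs{x}$, because the ball $\{v^\sharp>v^\sharp(x)\}$ does not contain $x$. Hence \eqref{eq:HL} gives
\[
\int_\Omega\rho(v)\,g\,dx\le\int_{\Omega^\sharp}\rho(v^\sharp)\,g_\sharp\,dx\le\int_{\Omega^\sharp}\abs{x}\,g_\sharp\,dx .\qedhere
\]
\end{proof}

It remains to mollify.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $g=\abs{\nabla^a u}$ and $u_\eps=u*\eta_\eps\in C_c^\infty(\R^n)$, where $\eta_\eps\ge0$ is a standard mollifier. From $\nabla u_\eps=(Du)*\eta_\eps$ we get
\begin{equation}\label{eq:moll}
\abs{\nabla u_\eps}\le g+h_\eps,\qquad h_\eps:=\abs{g*\eta_\eps-g}+\abs{D^s u}*\eta_\eps .
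\end{equation}
As $\eps\to0$, we have $u_\eps\to u$ and $g*\eta_\eps\to g$ in $L^1(\R^n)$, so $\int_{\R^n}h_\eps\,dx\to\abs{D^s u}(\R^n)$. By \eqref{eq:local}, Proposition \ref{prop:smooth} applies to $u_\eps$, $g$, $h_\eps$, and in the limit
\[
\int_\Omega u\,dx\le\frac1n\int_{\Omega^\sharp}\abs{x}\,g_\sharp\,dx+\frac Rn\abs{D^s u}(\R^n)
=\int_0^R\omega_nr^n\,g_*(\omega_nr^n)\,dr+\frac Rn\abs{D^s u}(\R^n).
\]
By \eqref{eq:explicit} and Fubini's theorem, the last expression is $\int_{\Omega^\sharp}u^\star\,dx$.
\end{proof}

\begin{remark}\label{rem:local}
No fine property of $\BV$ functions is hidden in \eqref{eq:local}: for $u\ge0$ it also follows from \eqref{eq:moll}, which does not depend on it. Indeed, for $\delta>0$ we have $\abs{\{u_\eps>\delta\}\setminus\Omega}\le\delta^{-1}\norm{u_\eps-u}_{L^1}\to0$. The $L^1$ lower semicontinuity of the total variation then gives
\[
\abs{D(u-\delta)_+}(\R^n)\le\liminf_{\eps\to0}\int_{\{u_\eps>\delta\}}(g+h_\eps)\,dx\le\int_\Omega g\,dx+\abs{D^s u}(\R^n).
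\]
Letting $\delta\to0$, the same bound holds for $\abs{Du}(\R^n)=\int_{\R^n}g\,dx+\abs{D^s u}(\R^n)$. Hence $g=0$ a.e. outside $\Omega$.
\end{remark}

\begin{remark}
The isoperimetric inequality must enter any proof in some form. If $\Omega$ has finite perimeter and $u=\chi_\Omega$, Theorem \ref{thm:main} says exactly that $\Per(\Omega^\sharp)\le\Per(\Omega)$.
\end{remark}

\section{Two versions of the comparison}\label{sec:versions}

Let $H$ be a norm on $\R^n$ and let $H^\circ$ be its dual norm. Put $W_r=\{H^\circ<r\}$ and $\kappa_n=\abs{W_1}$, and choose $R_H$ with $\abs{W_{R_H}}=\abs{\Omega}$. For $u\in\BV_0(\Omega)$ define the measure $\abs{D^s u}_H=H\bigl(dD^s u/d\abs{D^s u}\bigr)\abs{D^s u}$ and the function
\[
u^\star_H(x)=\int_{H^\circ(x)}^{R_H}\bigl(H(\nabla^a u)\bigr)_*(\kappa_nr^n)\,dr+\frac{\abs{D^s u}_H(\R^n)}{n\kappa_nR_H^{n-1}},\qquad x\in W_{R_H}.
\]
The following is \cite[Theorem 1.2]{PY}, where $H$ is taken smooth with strictly convex unit ball.

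\begin{prop}
For every non-negative $u\in\BV_0(\Omega)$ we have $\norm{u}_{L^1(\Omega)}\le\norm{u^\star_H}_{L^1(W_{R_H})}$.
\end{prop}

\begin{proof}
In Section \ref{sec:proof} replace $\abs{x}$, $\omega_n$, $R$ and centered balls by $H^\circ(x)$, $\kappa_n$, $R_H$ and the sets $W_r$. Replace also $\abs{\nabla v}$, $\abs{\nabla^a u}$, $\abs{D^s u}$ and $\Per(E)$ by $H(\nabla v)$, $H(\nabla^a u)$, $\abs{D^s u}_H$ and $\int_{\partial E}H(\nu_E)\,d\mathcal H^{n-1}$. Then \eqref{eq:iso} becomes the Wulff inequality and \eqref{eq:coarea} the anisotropic coarea formula, both valid for every norm \cite{AFLT}. The bound \eqref{eq:moll} holds because $H$ is convex and $1$-homogeneous. All other steps depend only on the volumes of the sets $W_r$, and are unchanged.
\end{proof}

We return to the Euclidean setting. For $q>0$ and $f\ge0$ let
\[
\norm{f}_{L^{q,1}(\Omega)}=\int_0^{\abs{\Omega}}s^{\frac1q-1}f^*(s)\,ds=q\int_0^{+\infty}\abs{\Omega\cap\{f>t\}}^{\frac1q}\,dt .
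\]
For Lipschitz functions the next statement is due to Talenti \cite{Ta}; see \cite{AG} for the case of a non-zero trace.

\begin{prop}
Let $q>0$ satisfy $(n-1)q\le n$. For every non-negative $u\in\BV_0(\Omega)$ we have $\norm{u}_{L^{q,1}(\Omega)}\le\norm{u^\star}_{L^{q,1}(\Omega^\sharp)}$.
\end{prop}

\begin{proof}
Set $\alpha=\frac nq-(n-1)\ge0$ and $c=\frac nq\,\omega_n^{1-1/q}$, with the convention $0^0=1$. In the proof of Proposition \ref{prop:smooth} multiply \eqref{eq:iso} by $\rho^\alpha$ instead of $\rho$. Since $(\rho(v)^\alpha)_\sharp=\rho(v^\sharp)^\alpha\le\abs{x}^\alpha$ a.e., we obtain
\[
c\,\norm{v}_{L^{q,1}(\Omega)}=\int_0^{+\infty}n\omega_n\rho(t)^{n-1+\alpha}\,dt\le\int_{\Omega^\sharp}\abs{x}^\alpha g_\sharp\,dx+R^\alpha\int_{\R^n}h\,dx .
\]
Apply this to $u_\eps$, $g$, $h_\eps$ from \eqref{eq:moll}, along a sequence $\eps\to0$ for which $u_\eps\to u$ a.e. Then $\abs{\{u>t\}}\le\liminf\abs{\Omega\cap\{u_\eps>t\}}$ for all $t>0$, and Fatou's lemma gives
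\[
c\,\norm{u}_{L^{q,1}(\Omega)}\le n\omega_n\int_0^Rr^{\frac nq}\,g_*(\omega_nr^n)\,dr+R^\alpha\abs{D^s u}(\R^n).
\]
By \eqref{eq:explicit} and Fubini's theorem, the right-hand side equals $c\,\norm{u^\star}_{L^{q,1}(\Omega^\sharp)}$.
\end{proof}

\begin{thebibliography}{AGNT23}

\bibitem[AFLT97]{AFLT} A. Alvino, V. Ferone, P.-L. Lions and G. Trombetti, \emph{Convex symmetrization and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 275--293.

\bibitem[ALT89]{ALT} A. Alvino, P.-L. Lions and G. Trombetti, \emph{On optimization problems with prescribed rearrangements}, Nonlinear Anal. 13 (1989), 185--220.

\bibitem[AT78]{AlT} A. Alvino and G. Trombetti, \emph{Sulle migliori costanti di maggiorazione per una classe di equazioni ellittiche degeneri}, Ricerche Mat. 27 (1978), 413--428.

\bibitem[AB25]{AB} V. Amato and L. Barbato, \emph{Quantitative comparison results for first-order Hamilton--Jacobi equations}, Acta Appl. Math. 200 (2025); arXiv:2407.19504.

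\bibitem[AG23]{AG} V. Amato and A. Gentile, \emph{On the symmetric rearrangement of the gradient of a Sobolev function}, Rend. Lincei Mat. Appl. 34 (2023), 433--450.

\bibitem[AGNT23]{AGNT} V. Amato, A. Gentile, C. Nitsch and C. Trombetti, \emph{On the gradient rearrangement of functions}, arXiv:2302.11332.

\bibitem[AD90]{ADM} L. Ambrosio and G. Dal Maso, \emph{A general chain rule for distributional derivatives}, Proc. Amer. Math. Soc. 108 (1990), 691--702.

\bibitem[AFP00]{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[Aro79]{Ar} G. Aronsson, \emph{An integral inequality and plastic torsion}, Arch. Rational Mech. Anal. 72 (1979), 23--39.

\bibitem[AT81]{ArT} G. Aronsson and G. Talenti, \emph{Estimating the integral of a function in terms of a distribution function of its gradient}, Boll. Un. Mat. Ital. B (5) 18 (1981), 885--894.

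\bibitem[EG15]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, revised edition, CRC Press, 2015.

\bibitem[GN84]{GN} E. Giarrusso and D. Nunziante, \emph{Symmetrization in a class of first-order Hamilton--Jacobi equations}, Nonlinear Anal. 8 (1984), 289--299.

\bibitem[GS64]{GS} C. Goffman and J. Serrin, \emph{Sublinear functions of measures and variational integrals}, Duke Math. J. 31 (1964), 159--178.

\bibitem[Kes06]{Ke} S. Kesavan, \emph{Symmetrization \& Applications}, World Scientific, 2006.

\bibitem[PY26]{PY} G. Paoli and Y. Yang, \emph{Anisotropic gradient rearrangement of BV functions and applications}, arXiv:2605.15849.

\bibitem[Tal94]{Ta} G. Talenti, \emph{On functions whose gradients have a prescribed rearrangement}, in: Inequalities and Applications, World Scientific, 1994, 559--571.

\end{thebibliography}

\end{document}
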